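\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Proof{\noindent{\em Proof}. }
\def\done{\hfill$\square$\medskip}
\title{Weierstrass and Tarski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a semialgebraic condition on $x$ and $y$ can be met by a continuous function $y=f(x)$. We prove that it can be met by a continuous semialgebraic function. The same holds in every o-minimal expansion of the real field. This settles the definable continuous selection problem, whose known cases required convexity, or a domain or range of dimension one.

The proof resembles the device by which Beeson removed Markov's principle from Euclid: conditions are replaced by positive conditions, with extra data as witnesses. We replace an arbitrary selection problem by a positive one, to which the Weierstrass approximation theorem applies.

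As a consequence we determine the finitary dynamical rules of real algebra that hold constructively without choice, as Lombardi and Mahboubi asked. They are exactly the theorems of the theory of local real closed rings.
\end{abstract}

\tableofcontents

\section{Introduction}

Tarski's decision method does more than decide. When an elementary statement ``for every $x$ there is a $y$'' is true of the real numbers, it leads to a semialgebraic function that produces $y$ from $x$. That function is defined by cases, and usually it jumps. Brouwer would not have called it a construction, because a construction that works from approximations to its input has an output that varies continuously. We may therefore ask two things of a solution: that it be elementary, and that it be continuous. Can both be had whenever the second can?

\begin{quote}
{\em If a semialgebraic set-valued map has a continuous selection, must it have a continuous semialgebraic selection?}
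\end{quote}

We show that it must, with no hypothesis on the domain, the values, or the dimensions.

The idea has a parallel in Beeson's {\em Brouwer and Euclid} \cite{beeson}. To do geometry without Markov's principle, Beeson replaces ``unequal'' and ``not collinear'' by {\em positive} conditions, each certified by additional points. His Kripke model over a non-Archimedean field shows what has been gained: a positive quantity is one that is not infinitesimal, so a positive condition survives every infinitesimal disturbance. For definable sets of real points, that property is openness. An open condition on a compact domain presents no difficulty, since Weierstrass lets us replace a continuous solution by a polynomial one.

Our plan is to make {\em every} condition positive by adding witnesses. In place of ``$f$ is continuous at $u$ and has an admissible value there,'' we ask for a value $y$, a tolerance $\delta$ and a radius $\eps$, such that $f$ is within $\delta$ of $y$ at distance $\eps$ from the troublesome set. The work lies in choosing a positive condition on $(y,\delta,\eps)$ so that nothing is lost.

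Here is how the result stands to earlier work. Fefferman and Koll\'ar \cite{fk} proved it for systems of linear equations. Aschenbrenner and Thamrongthanyalak \cite{at} proved a definable version of Michael's theorem, which concerns convex values, and Czapla and Paw\l{}ucki \cite{cp} treated connected values over a domain of dimension one. The strongest results known to us are those of Sokantika and Thamrongthanyalak \cite{st}. For an o-minimal set-valued map from a subset of $\R^n$ to $\R^m$, they give a positive answer when $n=1$, when $m=1$, and when the connected components of the values are convex. The comparison theorems of tame homotopy theory \cite{dk,bo} deal with maps that send finitely many given sets into given sets. To our knowledge the general question was open, even for maps from the plane to the plane.

There is also a consequence for constructive algebra. Lombardi and Mahboubi \cite[Remark C.5.1]{lm} ask for the strongest dynamical theory that has the real numbers as a constructive model, without dependent choice. They regard this ``Holy Grail'' as out of reach, for lack of a criterion of constructive validity. In \S\ref{sec:logic} we find that theory, for finitary rules in the language of continuous semialgebraic functions. Scowcroft \cite{scowcroft} had earlier connected constructive real algebra with semialgebraic Skolem functions for a special class of sentences.

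\section{The selection problem}

\subsection{Statement of the theorem}

Fix an o-minimal expansion of the real field. ``Definable'' means definable in it with parameters; the reader may take it to mean ``semialgebraic.'' A map is {\em tame} if it is continuous and definable. A {\em selection} of $Y\subseteq X\times\R^m$ is a function $X\to\R^m$ whose graph lies in $Y$.

\begin{theorem}\label{thm:main}
Let $X\subseteq\R^n$ and $Y\subseteq X\times\R^m$ be definable. If $Y$ has a continuous selection $f$, then it has a tame selection. If $X$ is compact, $f$ is a uniform limit of tame selections.
\end{theorem}

\subsection{Why approximation is not enough}

Enlarging $Y$ to a small open neighborhood loses information. Let $Y\subseteq[-1,1]^2$ consist of the graph of the sign function together with the vertical segment over $0$. Every neighborhood of $Y$ has a continuous selection, but $Y$ has none.

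Simplicial approximation is not available either, since the projection $Y\to X$ need not be triangulable. The map $(x,y)\mapsto(x,xy)$ of the square collapses an edge but no two-dimensional piece, which no simplicial map of a square can do.

\subsection{What we use from tame topology}

The following facts are standard. For (T1)--(T3) see Chapters 4, 6, 8 and 9 of \cite{vdd}; (T4) is Theorem 4.5 of \cite{coste}. We put $\dim\emptyset=-1$.

\begin{itemize}
\item[(T1)] A tame real function on a closed definable subset of a definable set has a tame extension to the whole set. A closed definable subset of a compact definable set is a tame retract of a definable neighborhood.

\item[(T2)] Definable choice holds. The frontier $\overline A\setminus A$ of a nonempty definable set has smaller dimension than $A$. A finite definable partition of $B$ has a refinement $B_1,\dots,B_l$ with each $B_1\cup\dots\cup B_j$ closed in $B$. A bounded definable map on $C\times L$, continuous on each $\{u\}\times L$, is continuous on $A\times L$ for each $A$ in some finite definable partition of $C$.

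\item[(T3)] (Triviality.) Given a finite definable partition of $B\times V$, there is a finite definable partition of $B$ with the following property. For $b,b'$ in one piece there are homeomorphisms $\Theta_{b,b'}$ of $V$, tame in $(b,b',v)$ on that piece, such that $\Theta_{b,b}$ is the identity, $\Theta_{b',b}=\Theta_{b,b'}^{-1}$, and $(b',\Theta_{b,b'}v)$ lies in the same piece of $B\times V$ as $(b,v)$.

\item[(T4)] In any o-minimal expansion of a real closed field, let $\eps$ be a tame function on a closed and bounded definable set. That set has a definable triangulation in which $\eps$ is affine on each simplex, and finitely many given definable subsets are unions of open simplices.
\end{itemize}

We need (T4) with a parameter. It is obtained by letting the parameter range over non-Archimedean fields as well.

\begin{lemma}\label{lem:family}
Let $C$ be a nonempty compact definable set, $Q$ a closed box, $\eps$ a coordinate function on $Q$, and $E_1,\dots,E_s$ definable subsets of $C\times Q$. There are a closed definable $C'\subseteq C$ with $\dim C'<\dim C$, and a finite partition of $C\setminus C'$ into definable sets open in $C$, with the following property. For each set $A$ of the partition there are a finite simplicial complex $K$ and a tame homeomorphism $\tau:A\times|K|\to A\times Q$ over $A$, such that each $\tau^{-1}(E_i)$ is the product of $A$ with a union of open simplices, and each function $\eps\circ\tau(u,\cdot)$ is affine on every simplex.
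\end{lemma}

\Proof Apply (T4) to the fiber over each point $u$ of $C$ in each elementary extension. Fix an abstract complex $K$, the sets of simplices that are to make up the $E_i$, and a formula. The set of $u$ for which some instance of that formula defines such a triangulation is definable. By the compactness theorem, finitely many of these sets cover $C$.

By (T2) we may choose the parameters of the formulas definably in $u$, and then partition $C$ so that the resulting maps $\tau$ are continuous over each piece. They are proper continuous bijections, hence homeomorphisms. Let $C'$ be the closure of the union of the frontiers of the pieces. What remains of each piece is closed in $C\setminus C'$, and therefore also open. \done

\section{Positive formulas}

\subsection{Witnesses}

\begin{definition}
Let $B$ be a definable set. A {\em positive formula} on $B$ has the form
$$\Phi(b)\ :\quad {\mathsf Q}_1v_1\cdots{\mathsf Q}_sv_s\ \omega(b,v_1,\dots,v_s).$$
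Each $v_i$ ranges over a set $V_i$, which is a Euclidean space if ${\mathsf Q}_i$ is $\exists$ and a closed cube if ${\mathsf Q}_i$ is $\forall$. The matrix $\omega$ is a definable open subset of $B\times V_1\times\dots\times V_s$.

Let $\beta:T\to B$ be tame. A {\em witness over $\beta$} assigns to each existential variable a tame function of $t\in T$ and the preceding universal variables, in such a way that $\omega(\beta(t),\dots)$ always holds.
\end{definition}

Witnesses can be restricted, and they can be glued along a finite closed definable cover. Positivity gives one more property. A witness over a closed definable subset of $T$ extends, by (T1), to a tuple of tame functions over $T$. The set of $t$ at which that tuple fails is closed, because $\omega$ is open and the cubes are compact.

\subsection{Moving a witness along a path}

\begin{lemma}[Transport]\label{lem:transport}
For each positive formula $\Phi$ on $B$ there is a finite definable partition of $B$ with the following property. Let $h:T\times[0,1)\to B$ be tame, and suppose that each path $h(t,\cdot)$ stays in one piece. Then every witness over $T\times\{0\}$ extends to a witness over $h$.
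\end{lemma}

\noindent{\em Remark}. Different paths may lie in different pieces. We pass from one piece to the next by the cut-off argument familiar from the theory of microfibrations \cite{gromov,weiss}.
\medskip

\Proof We use induction on the number of quantifiers. If there are none, take the partition into $\omega$ and its complement.

Let $\Phi(b)$ be ${\mathsf Q}v\,\Psi(b,v)$ with $v\in V$. Apply (T3) to the partition of $B\times V$ that belongs to $\Psi$. Refine the result to $B_1,\dots,B_l$ as in (T2). We claim that this partition works.

First suppose that all of $h$ lies in one piece. Write $\Theta_{t,r}$ for $\Theta_{h(t,0),h(t,r)}$. If $\mathsf Q$ is $\exists$, the given witness consists of a function $v(t)$ and a witness for $\Psi$. Extend $v$ by $v(t,r)=\Theta_{t,r}v(t)$, and apply the induction hypothesis to $(h,v)$. If $\mathsf Q$ is $\forall$, the given witness is a witness for $\Psi$ over $T\times V\times\{0\}$. Apply the induction hypothesis to
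$$(t,v,r)\mapsto(h(t,r),\Theta_{t,r}v).$$
Composing the result with the inverse of the homeomorphism $(t,v,r)\mapsto(t,\Theta_{t,r}v,r)$ gives a witness for $\Phi$ over $h$.

In general, let $T_j$ be the closed set of those $t$ whose paths lie in $B_1\cup\dots\cup B_j$. The first case gives a witness over $T_1\times[0,1)$. Suppose we have one over $T_{j-1}\times[0,1)$. Together with the given data, it is a witness over the closed subset
$$(T_j\times\{0\})\cup(T_{j-1}\times[0,1))$$
of $T_j\times[0,1)$. Extend its functions tamely, and let $E$ be the closed subset of $T_j\times[0,1)$ where they fail. For $t\in T_j$ and $0\le r\le1$ put
$$a(t)=\min\{1,\dist(t,T_{j-1})\},\qquad
D(t,r)=\min_{0\le r'\le r}\min\{1,\dist((t,r'),E)\}.$$
(The distance to the empty set is $\infty$.) The function $D$ is tame and non-increasing in $r$, and $D(t,0)>0$. So for $t\notin T_{j-1}$ the equation
$$(1-r)D(t,r)=r\,a(t)$$
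has a unique root $r=\varphi(t)$. This root lies in $(0,1)$ and depends tamely on $t$. Since $D(t,\varphi(t))>0$, the segment $\{t\}\times[0,\varphi(t)]$ misses $E$.

If $t_0\in T_{j-1}$ and $r<1$, then $D(t_0,r)>0=a(t_0)$. Hence $\varphi(t)\to1$ as $t\to t_0$, and $\varphi$ extends continuously by the value $1$ on $T_{j-1}$.

The regions $r\le\varphi(t)$ and $r\ge\varphi(t)$ are thus closed in $T_j\times[0,1)$. On the first we keep the functions we have. The second is tamely homeomorphic to $(T_j\setminus T_{j-1})\times[0,1)$, with the graph of $\varphi$ as its initial face, and $h$ maps it into $B_j$. The first case extends the witness from that graph over the second region. Gluing gives a witness over $T_j\times[0,1)$. \done

\section{Making a problem positive}

\subsection{Problems and exceptional sets}

The witnesses that we add will be allowed to depend on only part of the input. So we need a notion of problem that records what each unknown may depend on.

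\begin{definition}
A {\em problem} consists of a compact definable set
$$Z\subseteq\R^{n_1}\times\dots\times\R^{n_k}=\R^n$$
and a definable set $\Omega\subseteq Z\times\R^m$, where $\R^m=\R^{m_1}\times\dots\times\R^{m_k}$. A {\em solution} is a continuous selection $f=(f_1,\dots,f_k)$ of $\Omega$ such that $f_i(z)$ depends only on $z_1,\dots,z_i$.

An {\em exceptional set} for the problem is a closed definable $C\subseteq Z$ such that
\begin{itemize}
\item[(a)] the part of $\Omega$ over $Z\setminus C$ is open in $Z\times\R^m$;
\item[(b)] if $z\in C$, $z'\in Z$ and $z_1=z_1'$, then $z=z'$.
\end{itemize}
\end{definition}

Since $Z$ is compact, each $f_i$ is a continuous function on the projection of $Z$ to the first $i$ blocks. When $k=1$, the whole of $Z$ is an exceptional set.

\begin{theorem}\label{thm:problem}
A problem that has an exceptional set and a solution has a tame solution.
\end{theorem}

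The proof occupies the rest of this section. It is by induction on $\dim C$. If $C$ is empty, then $\Omega$ is an open neighborhood of the compact graph of the solution $f$. By Weierstrass, we may replace each $f_i$ by a nearby polynomial in $z_1,\dots,z_i$.

Now let $C$ be nonempty, and fix a solution $f$. We shall construct a new problem that has a solution and an exceptional set of smaller dimension. Then we shall turn a tame solution of the new problem into a tame solution of the old one.

\subsection{Testing a value at distance $\eps$}

Let $Z_1$ and $C_1$ be the projections of $Z$ and $C$ to the first block, and put $d(z)=\dist(z_1,C_1)$. By (b), $d$ vanishes exactly on $C$, and $C\to C_1$ is a homeomorphism. By (T1), applied to $C_1\subseteq Z_1$, there are $\kappa>0$ and a tame map $\pi:Z\to\R^n$, depending only on $z_1$, such that
$$\pi(z)=z\ \text{ if } z\in C,\qquad \pi(z)\in C\ \text{ if } d(z)\le\kappa.$$
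Choose $R>\max|f|$. Let $Q=[-R,R]^m\times[0,\kappa]^2$, and write its points as $p=(y,\delta,\eps)$. Put
$$B=\{(u,p)\in C\times Q:\eps>0\},\qquad
F=\{(u,y,0,0)\in C\times Q:(u,y)\in\Omega\}.$$
Let $\Phi(u,p)$ be the formula
\begin{multline*}
\forall z_1\,\exists w_1\cdots\forall z_k\,\exists w_k\ \bigl[\,z\in Z\land\pi(z)=u\land d(z)=\eps\\
\rightarrow\ (z,w)\in\Omega\land|w-y|<\delta\,\bigr],
\end{multline*}
where $z$ ranges over a cube containing $Z$. The hypothesis of the implication is a closed condition. On $B$ it forces $z\notin C$, so by (a) the conclusion is open relative to it. Hence $\Phi$ is a positive formula on $B$. From now on, ``piece'' refers to the partition of $B$ that Lemma~\ref{lem:transport} attaches to $\Phi$.

\subsection{When are $\delta$ and $\eps$ small enough?}

They are small enough when $p$ can be moved into $F$ along a short path that stays in one piece until the last moment. The next lemma makes this a positive condition.

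Apply Lemma~\ref{lem:family} to the pieces, the set $F$ and the coordinate $\eps$. With $C'$ as in that lemma, put
$$S=C\setminus C',\qquad \rho(u)=\min\{\kappa,\dist(u,C')\}\quad(u\in\R^n).$$

\begin{lemma}\label{lem:contract}
There are a definable set $G\subseteq S\times Q$, open in $C\times\R^{m+2}$, and a tame map $\gamma:G\times[0,1]\to Q$, such that for $(u,p)\in G$ with $p=(y,\delta,\eps)$:
\begin{itemize}
\item[(1)] $0<\delta,\eps<\rho(u)$, $\gamma(u,p,0)=p$, and $|\gamma(u,p,r)-p|<\rho(u)$ for all $r$;
\item[(2)] the last coordinate of $\gamma(u,p,r)$ is $(1-r)\eps$;
\item[(3)] $(u,\gamma(u,p,r))$ is in the same piece as $(u,p)$ for $r<1$, and is in $F$ for $r=1$.
\end{itemize}
Moreover, for each $u_0\in S$, the set $G$ contains all points of $C\times\R^{m+2}$ with $\delta,\eps>0$ that are sufficiently close to $(u_0,f(u_0),0,0)$.
\end{lemma}

\noindent{\em Remark}. The set $F$ need not be locally closed. To deal with this we modify the retraction of a union of open simplices onto its barycentric core \cite{dk}.
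\medskip

\Proof We may work over one of the open sets $A$ of Lemma~\ref{lem:family}, with its complex $K$ and homeomorphism $\tau$. Let $\mathcal F$ be the set of open simplices that make up $F$. Describe a point of $|K|$ by its coordinates $t=(t_\sigma)$ in the barycentric subdivision. Here $\sigma$ runs over the simplices of $K$, the support of $t$ is a chain, and the point lies in the open simplex at the top of that chain.

For $c>0$ define
$$t^c_\sigma=t_\sigma\quad(\sigma\in\mathcal F),\qquad
t^c_\sigma=\min\Bigl\{t_\sigma,\ \frac1c\sum_{\sigma'\in\mathcal F,\ \sigma'>\sigma}t_{\sigma'}\Bigr\}\quad(\sigma\notin\mathcal F).$$
The support of $t^c$ is contained in that of $t$. If $t^c\ne0$, the top of its support belongs to $\mathcal F$, because a coordinate outside $\mathcal F$ can be positive only when a higher one in $\mathcal F$ is. In that case let $\bar t^c$ be $t^c$ divided by the sum of its coordinates. The segment
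$$(1-r)t+r\bar t^c\qquad(0\le r\le1)$$
lies in one closed simplex of $K$. For $r<1$ it stays in the open simplex of $t$, and it ends in a member of $\mathcal F$.

Given $(u,p)$ with $\delta>0$, let $t$ correspond to $p$ under $\tau(u,\cdot)$, and take $c=\delta$. When $t^\delta\neq0$, let $\gamma(u,p,\cdot)$ be the image of the segment. Let $G$ be the set of $(u,p)$, with $p$ interior to $Q$, for which $t^\delta\ne0$ and (1) holds. It is definable, and it is open because $[0,1]$ is compact. Property (3) has just been proved. Property (2) holds because $\eps$ is affine along the segment and vanishes on $F$.

Finally, $(u_0,f(u_0),0,0)$ lies in $F$. If $t_0$ is the corresponding point, the top of its support is in $\mathcal F$, so $t_0^{c}=t_0$ for some $c>0$. For $0<\delta\le c$ we have $t^{c}\le t^\delta\le t$ in every coordinate. Hence, as $(u,p)$ tends to $(u_0,f(u_0),0,0)$, both $t$ and $t^\delta$ tend to $t_0$. The whole path then tends to $(f(u_0),0,0)$, while $\rho(u)\to\rho(u_0)>0$. So $(u,p)$ is eventually in $G$. \done

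\subsection{The new problem}

Let
$$N=\{z\in Z:d(z)\le\rho(\pi z)\}.$$
This is a closed tube around $C$, pinched along $C'$. If $z\in N$ then $\pi z\in C$. If moreover $\pi z\in C'$, then $d(z)=0$ and so $z=\pi z$. Thus $\pi$ maps $N\setminus C'$ into $S$.

Give each $z\in Z$ a new first block of coordinates,
$$z_0=\bigl(\pi z,\ \max\{0,\ d(z)-\rho(\pi z)\}\bigr).$$
We identify $Z$ with the set of the points $(z_0,z)$. Since $z_0$ is a function of $z_1$, the old unknowns $w$ acquire no new freedom. There is one new unknown $p=(y,\delta,\eps)\in\R^{m+2}$, which may depend only on $z_0$. The new condition $\Omega'$ on $(z,p,w)$ is as follows.

\begin{itemize}
\item[(i)] If $z\in C'$, then $(z,w)\in\Omega$ and $p=(w,0,0)$.
\item[(ii)] If $z\in N\setminus C'$, then $(\pi z,p)\in G$ and
$$d(z)\ge\eps\ \rightarrow\ (z,w)\in\Omega,\qquad d(z)=\eps\ \rightarrow\ |w-y|<\delta.$$
\item[(iii)] If $z\notin N$, then $(z,w)\in\Omega$.
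\end{itemize}

\begin{lemma}\label{lem:down}
The new problem has $C'$ as an exceptional set, and it has a solution.
\end{lemma}

\Proof Let $z\in C'$, and suppose $z'$ has the same first block $(z,0)$. Then $z'\in N$ and $\pi z'=z$, so $z'=z$. This is (b).

For (a), take a point $(z,p,w)$ of $\Omega'$ with $z\notin C'$. If $z\notin N$, nearby points satisfy (iii), since $N$ is closed and contains $C$. Let $z\in N$. Nearby points over $N$ satisfy (ii): the set $G$ is open, the hypotheses of the two implications are closed, and either hypothesis gives $d(z)>0$, where $\Omega$ is open. If $z$ is also a limit of points outside $N$, then $d(z)=\rho(\pi z)>\eps$. In that case $(z,w)\in\Omega$ and $z\notin C$, so nearby points outside $N$ satisfy (iii).

It remains to find a solution. By the last assertion of Lemma~\ref{lem:contract} and a partition of unity, there is a continuous $\delta:S\to(0,\infty)$ such that $(u,f(u),\delta(u),\eps)\in G$ whenever $0<\eps\le\delta(u)$. By compactness, $f(z)-f(\pi z)\to0$ uniformly as $d(z)\to0$. So a second partition of unity gives a continuous function $\eps$ on $S$, with $0<\eps\le\delta$, such that
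$$\pi z=u\ \text{ and }\ d(z)=\eps(u)\quad\text{imply}\quad |f(z)-f(u)|<\delta(u).$$
Both functions are less than $\rho$, so they extend continuously by $0$ on $C'$. Extend $(f,\delta,\eps)$ from $C$ to a continuous map $P$ on $\R^n$, and put $p(z)=P(\pi z)$. Then $(p,f)$ is a solution. \done

The functions $\delta$ and $\eps$ in this proof need not be definable, and they may vanish along $C'$ faster than any definable function. That is the reason for making them unknowns of the new problem.

\subsection{Nothing has been lost}

By Lemma~\ref{lem:down} and the induction hypothesis, the new problem has a tame solution. The next lemma therefore finishes the proof of Theorem~\ref{thm:problem}.

\begin{lemma}\label{lem:up}
If the new problem has a tame solution $(p,g)$, then the old problem has a tame solution.
\end{lemma}

\Proof For $z\in N$, the points $z$ and $\pi z$ have the same first block, so $p(z)=p(\pi z)$. For $u\in C$ write $p(u)=(y(u),\delta(u),\eps(u))$. For $u\in S$ and $0\le r\le1$ write
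$$\gamma(u,p(u),r)=\bigl(y(u,r),\ \delta(u,r),\ (1-r)\eps(u)\bigr).$$

Regard $g_i$ as a function of $z_1,\dots,z_i$, and extend it tamely to the cube. If $u\in S$, $\pi z=u$ and $d(z)=\eps(u)$, then $z\in N\setminus C'$, so both conclusions in (ii) hold. Thus $g$ is a witness for $\Phi$ over the map $u\mapsto(u,p(u))$ on $S$. By Lemmas~\ref{lem:transport} and~\ref{lem:contract}, it extends to a witness $w(u,r;z)$ over
$$(u,r)\mapsto(u,\gamma(u,p(u),r)),\qquad (u,r)\in S\times[0,1).$$

Let $H=\{z\in N:d(z)\le\eps(\pi z)\}$, a closed set containing $C$. For $z\in H\setminus C'$ put $u=\pi z$ and $r=1-d(z)/\eps(u)$. Define
$$\tilde g(z)=\begin{cases}
g(z)&\text{if } z\notin H \text{ or } z\in C',\\
w(u,r;z)&\text{if } z\in H\setminus C,\\
y(z,1)&\text{if } z\in S.
\end{cases}$$
This function is definable. Its graph lies in $\Omega$: in the first case by (i)--(iii), in the second because $w$ is a witness and $d(z)=(1-r)\eps(u)$, and in the third because the path ends in $F$. The choice of case, and the values of $u$ and $r$, depend only on $z_1$, and on $C$ the block $z_1$ determines $z$. So $\tilde g_i$ depends only on $z_1,\dots,z_i$.

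It remains to check continuity. Since $\eps<\rho$ on $S$, a point of $H\setminus C$ on the boundary of $H$ has $d(z)=\eps(u)$. There $r=0$, and the first two definitions agree. So $\tilde g$ is continuous off $C$. For the points of $C$ we use the estimate
\begin{equation}\label{eq:est}
|\tilde g(z)-y(u,r)|\le\delta(u,r)\qquad(z\in H\setminus C'),
\end{equation}
which comes from $\Phi$ when $r<1$ and is trivial when $r=1$.

Let $z\to u_0\in S$. Eventually $z\in H\setminus C'$, and $(u,r)\to(u_0,1)$. Hence $\delta(u,r)\to0$ and $y(u,r)\to y(u_0,1)$. By (\ref{eq:est}), $\tilde g(z)\to\tilde g(u_0)$.

Let $z\to u_0\in C'$. Outside $H\setminus C'$ we have $\tilde g=g$, which is continuous. Inside it, (\ref{eq:est}) and part (1) of Lemma~\ref{lem:contract} give
$$|\tilde g(z)-y(u)|\le3\rho(u).$$
Here $u\to u_0$, so $\rho(u)\to0$, and $y(u)\to y(u_0)=g(u_0)$ by (i). Again $\tilde g(z)\to\tilde g(u_0)$. \done

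\section{Proof of the selection theorem}

\subsection{Compact domains}

Let $X$ be compact and $\eta>0$. Choose a polynomial map $q$ with $|f-q|<\eta/2$ on $X$. Apply Theorem~\ref{thm:problem} with $k=1$, $Z=C=X$ and
$$\Omega=\{(x,y)\in Y:|y-q(x)|<\eta/2\}.$$
We obtain a tame selection of $Y$ within $\eta$ of $f$.

\subsection{Arbitrary domains}

Applying a tame homeomorphism $\R\to(-1,1)$ in each coordinate, we may assume that $X$ is bounded and $Y\subseteq X\times(-1,1)^m$. The selection $f$ need not extend to the compact set $\overline X$, so we encode it by functions that do.

Partition $X$ into cells $A_1,\dots,A_l$. Cells are locally closed, so
$$U_j=\overline X\setminus(\overline{A_j}\setminus A_j)$$
is open in $\overline X$, and $A_j$ is closed in $U_j$. Extend $f|_{A_j}$ to a continuous map $a_j:U_j\to[-1,1]^m$.

The upper envelope of the function $|f-a_j|$, from the dense subset $X\cap U_j$ to $U_j$, is upper semicontinuous. It is at most $2\sqrt m$, and it vanishes on $A_j$ because $f$ is continuous. It therefore lies below the lower semicontinuous function that is $0$ on $A_j$ and $2\sqrt m$ elsewhere. On a metric space, a continuous function $b_j$ can be inserted between two such functions \cite{tong}. For $x\in A_i$ we now have
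\begin{equation}\label{eq:code}
(x,a_i(x))\in Y,\qquad b_i(x)=0,\qquad |a_i(x)-a_j(x)|\le b_j(x)\ \text{ whenever } x\in U_j.
\end{equation}

Choose tame functions $\mu_j\ge0$ on $\overline X$, positive exactly on $U_j$. The products $\mu_ja_j$ and $\mu_jb_j$ extend continuously by $0$ to $\overline X$. Condition (\ref{eq:code}) is a definable condition on $x$ and the values of these products; at points outside $X$ we impose no condition. By the compact case it has a tame solution. Dividing by $\mu_j$, we obtain tame functions $a_j,b_j$ on $U_j$ that satisfy (\ref{eq:code}).

With these new functions, put $g=a_i$ on $A_i$. Then $g$ is a definable selection of $Y$. It is continuous at each point of $A_j$, because $|g-a_j|\le b_j$ on $X\cap U_j$ and $b_j$ vanishes on $A_j$. This proves Theorem~\ref{thm:main}. \done

\subsection{Two consequences}

\begin{corollary}
For definable $X$, the ring of tame functions on $X$ is existentially closed in the ring of all continuous functions on $X$.
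\end{corollary}

\Proof A system of polynomial equations with tame coefficients is a definable pointwise condition. An inequation that is satisfied by a continuous solution is satisfied at some point of $X$, and we add it to the condition at that point. \done

\begin{corollary}
Two tame selections of $Y$ that are homotopic through continuous selections are tamely homotopic through selections.
\end{corollary}

\Proof Apply Theorem~\ref{thm:main} over $X\times[0,1]$, with the values at the two ends prescribed. \done

\section{Some results about constructive real algebra}\label{sec:logic}

\subsection{The axioms}

Our language has a symbol for each continuous function $\R^n\to\R$ that is semialgebraic without parameters. Its predicates are equality, $x\ge0$ and $x>0$. A {\em dynamical rule} is a sentence $\forall x\,(\varphi\to\psi)$, where $\varphi$ and $\psi$ are built from atomic formulas and $\bot$ by finitely many uses of $\land$, $\lor$ and $\exists$.

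The theory LRC has intuitionistic logic and the following axioms.
\begin{itemize}
\item[(A1)] All equations between terms that hold identically in $\R$.
\item[(A2)] $x\ge0\leftrightarrow|x|=x$, \quad and \quad $x>0\leftrightarrow x\ge0\land\exists y\,(xy=1)$.
\item[(A3)] $0=1\to\bot$, \quad and \quad $\exists y\,(xy=1)\lor\exists y\,((1-x)y=1)$.
\end{itemize}
By Tarski's theorem this list is decidable. Its classical models are the local real closed rings, presented as in \cite{tressl}. Axioms of this kind are among the candidates considered in \cite{lm}. What is new here is that they are complete.

\begin{theorem}\label{thm:logic}
For a dynamical rule, the following are equivalent.
\begin{itemize}
\item[(a)] LRC proves it.
\item[(b)] It follows from LRC, the stability of equality $\neg\neg\,x=y\to x=y$, and Markov's principle $\neg\neg\,x>0\to x>0$.
\item[(c)] Intuitionistic Zermelo--Fraenkel set theory IZF, without choice, proves it for the Dedekind reals.
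\item[(d)] It is true in the ring of germs of continuous real functions at every point of every topological space.
\end{itemize}
\end{theorem}

\noindent{\em Remark}. In (d), a germ $a$ at $x_0$ satisfies $a>0$ if $a(x_0)>0$, and satisfies $a\ge0$ if it is non-negative near $x_0$. The theorem shows that every standard of constructive validity between LRC and IZF accepts the same dynamical rules.
\medskip

Clearly (a) implies (b). We prove that (b) implies (d), that (a) implies (c) and (c) implies (d), and finally that (d) implies (a). We use two facts over the real algebraic numbers \cite[\S2.6]{bcr}. A continuous semialgebraic function on affine space is bounded by a polynomial. If $s$ and $t$ are two such functions and $t$ vanishes wherever $s$ does, then $t^k=sh$ for some $k$ and some continuous semialgebraic $h$ ({\L}ojasiewicz).

\subsection{A Kripke model with infinitesimals}

Let $A$ be the ring of germs at $x_0\in X$. We form a Kripke model with root $A$. Above the root we put one node for each ultrafilter on $X$ that converges to $x_0$. That node carries the corresponding ultrapower of $\R$, and the transition map sends a germ to its class.

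Germs become finite elements of these fields, and $a>0$ holds at the root just when the image of $a$ is positive and not infinitesimal. This is Beeson's construction \cite{beeson}, with many upper nodes in place of one. Every node satisfies (A1)--(A3), so the Kripke model does too.

The upper nodes are classical, so the two principles in (b) need checking only at the root. If two germs differ, they differ along some ultrafilter converging to $x_0$; hence equality is stable. If the root forces $\neg\neg\,a>0$, then $a>0$ at the node of the principal ultrafilter, which means $a(x_0)>0$. Hence Markov's principle holds. (Beeson's model lacks this last node, and that is why the principle fails there.)

A dynamical rule that is forced at the root is true in $A$. So (b) implies (d).

\subsection{The axioms are not too strong}

Constructively, the real algebraic numbers form a real closed field with decidable order. Each true elementary sentence about them is therefore provable in IZF. By the two facts above, each function symbol $f$ satisfies an inequality
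$$|f(x)-f(x')|^k\le c\,(1+|x|^2+|x'|^2)^l\,|x-x'|$$
for some integers $k,c,l$, and this is such a sentence. So $f$ is uniformly continuous on bounded sets of algebraic points. It has a unique continuous extension to the Dedekind reals, whose construction needs no choice. The identities (A1) pass to the limit, and (A2) and (A3) are basic properties of the Dedekind reals. Thus (a) implies (c).

IZF is sound for the topological model over any space $X$ \cite{grayson}. The Dedekind reals of that model are the continuous real functions on open subsets of $X$ \cite{fh}, and the function symbols act by composition. A dynamical rule that is valid there is true in every ring of germs. Thus (c) implies (d).

\subsection{The axioms are strong enough}

\begin{lemma}\label{lem:horn}
Let $s$ and $t$ be terms. If $s=0$ implies $t=0$ in $\R$, then LRC proves $s=0\to t=0$.
\end{lemma}

\Proof We have an identity $t^k=sh$, and we may take $k$ odd. Then $t=\sqrt[k]{sh}$ and $\sqrt[k]{0\cdot h}=0$ are instances of (A1). \done

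In particular, LRC proves that $s=0\land s'=0$ is equivalent to $|s|+|s'|=0$. We can eliminate the order predicates by (A2). So it suffices to prove that (d) implies (a) for a rule of the form
$$s(x)=0\ \to\ \bigvee_{j=1}^J\exists y\ t_j(x,y)=0,\qquad x=(x_1,\dots,x_n).$$
Let $X\subseteq\R^n$ be the zero set of $s$. If $X$ is empty, the rule follows from Lemma~\ref{lem:horn} with $t=1$. Otherwise, apply (d) to the germs of the coordinate functions of $X$. We find that $X$ is covered by open sets, on each of which some equation $t_j(x,y)=0$ has a continuous solution.

Since $X$ has dimension at most $n$, this cover has a refinement made of $n+1$ families of pairwise disjoint open sets \cite{ostrand}. Group the members of each family according to the index $j$. We obtain a {\em finite} open cover $U_1,\dots,U_L$ of $X$, with indices $j(i)$ and continuous solutions $y_i$ of $t_{j(i)}=0$ on $U_i$. Put
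$$\mu_i=\frac{\min\{1,\dist(x,X\setminus U_i)\}}{1+|y_i|},\qquad v_i=\mu_iy_i,$$
and extend both by $0$ to $X$. Divide all these functions by $\sum_i\mu_i$. They are then continuous, and at every $x\in X$ they satisfy
\begin{equation}\label{eq:cover}
\mu_i\ge0,\qquad\sum_i\mu_i=1,\qquad \mu_i>0\ \to\ t_{j(i)}(x,v_i/\mu_i)=0.
\end{equation}

This is a semialgebraic condition. By Theorem~\ref{thm:main} it is satisfied by continuous semialgebraic functions, which extend to $\R^n$ by (T1). The requirements on the parameters in their definitions are elementary, so we may take the parameters to be algebraic. Then $\mu_i$ and the coordinates of $v_i$ are symbols of our language.

Now argue in LRC, and assume $s(x)=0$. By Lemma~\ref{lem:horn}, $\sum_i\mu_i(x)=1$. By (A3), some $\mu_i(x)$ has an inverse $w$. By (\ref{eq:cover}), the implication
$$s(x)=0\land\mu_i(x)w=1\ \to\ t_{j(i)}(x,w\,v_i(x))=0$$
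is true in $\R$, so Lemma~\ref{lem:horn} proves it. The required $y$ is $w\,v_i(x)$. This proves Theorem~\ref{thm:logic}. \done

\section{Conclusions}

Beeson found that Euclid's theorems survive when their hypotheses are made positive and supplied with witnesses. We have found that any definable selection problem can be made positive in an analogous way, one dimension at a time, without changing whether it can be solved. The only step that turns a continuous function into a definable one is the theorem of Weierstrass, and it is used once, after the last exceptional set has been removed.

That step gives no bound on the complexity of the selection. Our argument also says nothing about differentiable selections, or about dynamical rules with infinite disjunctions, such as the axiom of Archimedes. For continuous selections, however, the answer is complete: an elementary problem that has a continuous solution has one that is both continuous and elementary.

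\end{document}
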